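\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\capa}{cap}
\newcommand{\krk}{\text{\rm K-rank}_{\tau}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Robust Uniqueness of Tensor Decompositions\\ under the Lovitz--Petrov Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

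\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Charikar and Vijayaraghavan proved that Kruskal's uniqueness theorem tolerates inverse polynomial noise. We prove robust uniqueness under the weaker condition of Lovitz and Petrov, for tensors of every order. The error in each term is linear in the noise, the constants are independent of the dimensions, and the competing decomposition need not be bounded. Our theorem contains the robust Kruskal theorem, and it stays polynomial for a class of decompositions whose Kruskal ranks are an arbitrarily small constant fraction of the rank.

We also show that no polynomial bound holds in the whole Lovitz--Petrov range. For rank $R$ and singular value threshold $1/\tau$, with $\tau$ large, the worst stability constant is $\tau^{\Theta(R)}$. If the Lovitz--Petrov inequalities hold with a small surplus $\delta$ per term, it is $\tau^{\Theta(\delta^{-1}\log(1+\delta R))}$. The upper bounds come with a certificate that can be checked in polynomial time.
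\end{abstract}

\section{Introduction}

The parameters of many latent variable models are the rank-one terms of a moment tensor. A uniqueness theorem for tensor decompositions then shows that the exact moments determine the parameters. With finitely many samples the moments are only approximate, and we need more: every decomposition of a nearby tensor should be close to the true one, term by term. The factor by which the noise is amplified governs the number of samples. In this paper we determine how large this factor can be under the uniqueness criterion of Lovitz and Petrov.

\subsection{Tensor Decompositions and their Stability}

Consider a tensor of order $\ell\ge3$ written as a sum of $R$ rank-one terms, with factor matrices $U^{(1)},\dots,U^{(\ell)}$. Let $k_j$ be the Kruskal rank of $U^{(j)}$, the largest $k$ such that any $k$ of its columns are independent. By the theorem of Kruskal \cite{Kru77}, extended to $\ell>3$ in \cite{SB00}, the decomposition is unique when
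\begin{equation}\label{eq:kruskal}
k_1+\dots+k_\ell\ \ge\ 2R+\ell-1 .
\end{equation}
Bhaskara, Charikar and Vijayaraghavan \cite{BCV14} made this robust. They replace independence by a lower bound $1/\tau$ on the least singular value, and conclude that any \emph{bounded} decomposition of a tensor within distance $\eps$ is $\eps'$-close to the given one. For $\ell=3$ they need $\eps\le\eps'/\mathrm{poly}$, and for general $\ell$ they need $\eps\le(\eps'/R)^{2^\ell}/\mathrm{poly}$. The polynomials involve $\tau$, the dimensions, and the lengths of the vectors in both decompositions.

A single short dependence among the columns of a factor matrix ruins its Kruskal rank. Lovitz and Petrov \cite{LP23} found a criterion without this defect. Write $U^{(j)}_S$ for the columns indexed by $S$. They proved uniqueness whenever
\begin{equation}\label{eq:LP}
\sum_{j=1}^\ell \rank U^{(j)}_S\ \ge\ 2|S|+\ell-1\qquad\text{for all } S\subseteq[R],\ |S|\ge2 .
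\end{equation}
The robust form of \eqref{eq:LP} counts only singular values that are at least $1/\tau$. It is natural to expect that this gives polynomial stability, as it does for \eqref{eq:kruskal}. We show that it always gives stability, but with an exponent that depends on the room left in the inequalities.

\medskip
\noindent\textbf{Informal Theorem.} {\it Fix the order $\ell$, and suppose that a decomposition with terms of norm at least $1$ satisfies the robust form of \eqref{eq:LP}. Then any $R$-term decomposition of a tensor within distance $\eps\le1/K$ agrees with it up to $K\eps$ in each term, where $K=(R\tau)^{O(h)}$ and $h$ is given below. In each row, the exponent of $\tau$ is optimal up to a constant factor.}

\begin{center}
\begin{tabular}{l|l}
Additional hypothesis & $h$\\ \hline
none & $R$\\
the left side of \eqref{eq:LP} is at least $(2+\delta)|S|$, where $0<\delta\le1/10$ & $\delta^{-1}\log(1+\delta R)$\\
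the same with $\delta$ fixed, and two robust Kruskal ranks are at least $k$ & $\log(2R/k)$\\
the robust form of \eqref{eq:kruskal} & $1$
\end{tabular}
\end{center}

The last row recovers the theorems of \cite{BCV14}, with linear error at every order and no boundedness assumption. The third row gives polynomial stability when $k$ is, say, $R/100$, far below what \eqref{eq:kruskal} requires for third order tensors. The lower bound in the first row refutes the expectation above: with $\tau$ an absolute constant, a tensor can satisfy the robust condition and lie within $2^{-\Omega(R)}$ of a tensor of rank at most $R-1$.

\subsection{Overview of Techniques}

\paragraph{From planes to stability.} Place the $\ell$ factors of the $r$th term in the direct sum of the ambient spaces, where they span an $\ell$-dimensional space $F_r$. Sivan \cite{Siv26} showed that a generic contraction of the alternating form of the tensor cuts out a plane in each $F_r$. Under \eqref{eq:LP} these planes are independent, and a second contraction exhibits them as eigenspaces. We use this construction in the opposite order: we choose the planes first, and then find contractions that produce them. This lets us choose the planes \emph{independently} at random. If they are well conditioned, a perturbation argument gives stability.

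\paragraph{A robust transversal lemma.} In the exact setting, independent planes exist by Rado's theorem \cite{Rad42}. The number of singular values above a threshold is not submodular, so that theorem is unavailable here. Instead we take a near-dependence among the random planes and differentiate it with respect to the random parameters. This shows that its coefficients must be spread over many scales, and that its support must grow by a definite amount from each scale to the next. The exponent $h$ counts the scales that fit before the columns run out.

\paragraph{Lower bounds.} Such multi-scale dependences do occur. We build one on a tree of small gadgets. Each gadget cancels a matrix left by its parent and leaves a much smaller one to its children.

\subsection{Related Work}

The closest works are \cite{BCV14}, \cite{LP23} and \cite{Siv26}. The last of these gives a polynomial time decomposition algorithm under \eqref{eq:LP}, for exact input in an algebraic model of computation. Section~\ref{sec:stab} is a quantitative version of its spectral uniqueness argument. Blomenhofer and Lovitz \cite{BL26} proved that border rank equals rank under Kruskal's condition, so that tensors of smaller rank lie at some positive distance. Evert and De Lathauwer \cite{ED21} give computable neighborhoods of certain third order tensors in which best low rank approximations exist. The condition number of Breiding and Vannieuwenhoven \cite{BV18} measures sensitivity to infinitesimal perturbations, whereas we must also exclude distant decompositions of nearby tensors. We know of no earlier stability bound, upper or lower, under the robust form of \eqref{eq:LP}.

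\section{Preliminaries and our results}

\subsection{Notation and Preliminaries}

We work over $\C$, which covers real tensors; our lower bounds are real. We write $\norm{\cdot}$ for Euclidean and operator norms, $\norm{\cdot}_F$ for the Frobenius norm, and $\smin(M)=\min_{\norm{x}=1}\norm{Mx}$. Throughout, $\ell\ge3$, $R\ge2$, $\tau\ge1$, and
\begin{equation}\label{eq:T}
T=\sum_{r=1}^R T_r,\qquad T_r=w_rX_r,\qquad X_r=u_{r1}\otimes\dots\otimes u_{r\ell},
\end{equation}
where the $u_{rj}\in\C^{n_j}$ are unit vectors and $\wmin:=\min_r|w_r|>0$. The factor matrix $U^{(j)}$ of \emph{mode} $j$ has columns $u_{1j},\dots,u_{Rj}$.

\begin{definition}[Robust ranks]
We denote by $\rank_\tau(A)$ the number of singular values of $A$ that are at least $1/\tau$. As in \cite{BCV14}, $\krk(A)$ is the largest $k$ such that any $k$ columns of $A$ have $\smin\ge1/\tau$.
\end{definition}

Thus $\rank_\tau(A)$ is the least rank of a matrix at distance less than $1/\tau$ from $A$. By interlacing, deleting a column lowers $\rank_\tau$ by zero or one.

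\begin{definition}[Robust Lovitz--Petrov condition]
Put $d(S)=\sum_j\rank_\tau U^{(j)}_S$. The decomposition \eqref{eq:T} satisfies $\mathrm{LP}_\tau$ if $d(S)\ge2|S|+\ell-1$ whenever $|S|\ge2$. It has \emph{surplus} $\delta\in(0,1]$ if $d(S)\ge(2+\delta)|S|$ for all $S$.
\end{definition}

\begin{definition}[Stability]
The decomposition \eqref{eq:T} is \emph{$K$-stable} if the following holds. Whenever $T'_1,\dots,T'_R$ have rank at most one and $\eps:=\norm{T-\sum_rT'_r}_F\le\wmin/K$, they can be reordered so that $\norm{T_r-T'_r}_F\le K\eps$ for all $r$.
\end{definition}

\subsection{Our Results}

\begin{theorem}[Robust uniqueness]\label{thm:main}
A decomposition satisfying $\mathrm{LP}_\tau$ is $(\ell R\tau)^{C\ell h}$-stable, where $C$ is an absolute constant and we may take:
\begin{enumerate}[(a)]
\item $h=2R+\ell-1$, always;
\item $h=O_\ell(\delta^{-1}\log(1+\delta R))$, if it has surplus $\delta$;
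\item $h=O_\ell(\delta^{-1}\log(2R/k))$, if it has surplus $\delta$ and $\krk(U^{(j)})\ge k$ for two modes $j$;
\item $h=5$, if the numbers $k_j=\krk(U^{(j)})$ are at least $2$ and satisfy \eqref{eq:kruskal}.
\end{enumerate}
\end{theorem}

In case (d) the condition $\mathrm{LP}_\tau$ is automatic. Indeed $d(S)\ge\sum_j\min(k_j,|S|)$, and this concave function of $|S|$ is at least $2|S|+\ell-1$ at $|S|=2$ and at $|S|=R$. The hypothesis of \cite{BCV14} allows columns of length up to $\rho$, and becomes (d) with $\tau\rho$ in place of $\tau$ after normalization. Our proof also matches the individual factors: the direction of $u_{rj}$ is recovered to within $K\eps/|w_r|$.

For a simple instance of (c) with $\ell=3$, split the columns of each mode, separately and arbitrarily, into groups of size $k+1\ge5$. Make the groups regular simplices in mutually orthogonal $k$-dimensional spaces. With $\tau=\sqrt k$, the condition $\mathrm{LP}_\tau$ holds with surplus $2/5$, and all Kruskal ranks equal $k$.

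Next we show that the exponents in (a)--(c) cannot be lowered.

\begin{theorem}[Unstable decompositions]\label{thm:lower}
For each integer $k\ge2$ there is a $\tau_0(k)$ with the following property. Let $\tau\ge\tau_0(k)$, and let $L,R$ be positive integers such that
\[
\Delta:=\Big\lfloor \frac L2\log_2\Big(1+\frac{R}{4kL}\Big)\Big\rfloor\ \ge 1 .
\]
There is a real third order decomposition with $R$ terms of norm $1$ which satisfies $\mathrm{LP}_\tau$, has surplus $1/(10L)$, and has $\krk\ge k$ in two modes, but whose sum is within $\tau^{-\Delta/3}$ of a sum of $R-1$ rank-one tensors of norm at most $\sqrt2$. In particular, it is not $K$-stable for any $K<\tau^{\Delta/3}$.
\end{theorem}

Taking $k=2$ and $L=R$ gives $\Delta\ge\lfloor R/12\rfloor$, which matches (a). For $\delta\le1/10$, taking $L=\lfloor1/(10\delta)\rfloor$ matches (b) when $k=2$, and matches (c) for all $k$ when $\delta$ is fixed. Appending modes of dimension one gives the same examples at every order.

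Our upper bounds go through a number that is easy to compute. Regard each $u_{rj}$ as a vector of the orthogonal direct sum $V=\bigoplus_j\C^{n_j}$. Let $\zeta=e^{2\pi\mathrm{i}/\ell}$, and let $z=(z_{rj})$ be an array of complex numbers of modulus one. The vectors
\[
f_{r,a}=\ell^{-1/2}\sum_{j=1}^\ell\zeta^{(a-1)j}z_{rj}\,u_{rj}\qquad(1\le a\le\ell)
\]
form an orthonormal basis of $F_r:=\operatorname{span}(u_{r1},\dots,u_{r\ell})$. For an ordered pair $r\ne s$ define the \emph{demands}
\begin{equation}\label{eq:demands}
m_r=\ell,\qquad m_s=3,\qquad m_i=2\quad(i\ne r,s).
\end{equation}
Let $M_{rs}(z)$ be the matrix with the $2R+\ell-1$ columns $f_{i,a}$, $a\le m_i$, and put
\[
\kappa(z)=\max_{r\ne s}\ 1/\smin(M_{rs}(z))\ \ge 1.
\]

\begin{theorem}[Certificate of stability]\label{thm:cert}
If $\kappa(z)<\infty$, then \eqref{eq:T} is $(\ell R\,\kappa(z))^{C\ell}$-stable, for an absolute constant $C$.
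\end{theorem}

Evaluating $\kappa(z)$ takes $R(R-1)$ singular value computations, and we will see that a random $z$ certifies the bounds of Theorem~\ref{thm:main} with probability at least $1/2$. A robust uniqueness theorem with an efficiently computable parameter was asked for in \cite{BCV14}. For exact uniqueness, \eqref{eq:LP} itself can be verified in polynomial time \cite{Siv26}.

\section{Uniqueness of Tensor Decompositions}

We first state the two lemmas that reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:cert}. We then prove Theorem~\ref{thm:cert} in Section~\ref{sec:stab}, and the lemmas in Sections~\ref{sec:rado} and~\ref{sec:depth}. Two auxiliary facts are left to the appendix.

\subsection{Cascades and the Uniqueness Theorem}

Let $\calI=[R]\times[\ell]$ and $N=\ell R$. Let $U$ be the matrix with columns $u_e\in V$, $e\in\calI$. It is block diagonal with respect to the modes, so $\rank_\tau U_Z$ is the sum of the robust ranks in the separate modes, for any $Z\subseteq\calI$.

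Fix a pair $r\ne s$ and its demands \eqref{eq:demands}. For $Z\subseteq\calI$, let $S(Z)$ be the set of $i$ such that $(i,j)\in Z$ for some $j$, and let $\mu_i(Z)$ be the number of $j$ with $(i,j)\notin Z$. Call $Z$ \emph{admissible} if $\mu_i(Z)<m_i$ for all $i\in S(Z)$, and in that case put
\[
\capa(Z)=\sum_{i\in S(Z)}\big(m_i-\mu_i(Z)\big).
\]

\begin{definition}[Cascade, depth]
A \emph{cascade} of length $h$ is a chain $Z_1\subseteq\dots\subseteq Z_h$ of nonempty admissible sets such that, for each $t<h$,
\begin{enumerate}[(i)]
\item $\rank_\tau U_{Z_t}<\capa(Z_{t+1})$;
\item if $Z_t$ contains a column of mode $j$, then the columns of mode $j$ in $Z_{t+1}$ have $\smin<1/\tau$.
\end{enumerate}
The \emph{depth} of the decomposition is the largest length of a cascade, over all pairs $r\ne s$.
\end{definition}

\begin{lemma}[Robust transversal lemma]\label{lem:rado}
Suppose the depth is at most $h$, and let the $z_e$ be independent and uniform on the unit circle. Then $\kappa(z)\le(N^{10}\tau)^{h+1}$ with probability at least $1/2$.
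\end{lemma}

\begin{lemma}\label{lem:depth}
In each case of Theorem~\ref{thm:main}, the depth is at most the stated value of $h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas provide a $z$ with $\kappa(z)\le(\ell R\tau)^{20h}$. Apply Theorem~\ref{thm:cert}.
\end{proof}

\subsection{From the Certificate to Stability}\label{sec:stab}

Here we prove Theorem~\ref{thm:cert}. Put $\kappa=\kappa(z)$, and write $x\lesssim y$ for $x\le(\ell R\kappa)^{O(\ell)}y$, with an absolute constant in the exponent. Only a bounded number of such estimates will be composed. Let $T'=\sum_rT'_r$ and $\eps=\norm{T-T'}_F$. We assume $\eps/\wmin\le(\ell R\kappa)^{-C\ell}$ with $C$ large enough.

For a tensor $S$, define an alternating $\ell$-linear form $\omega(S)$ on $V^*$, linearly in $S$, by
\[
\omega(v_1\otimes\dots\otimes v_\ell)=v_1\wedge\dots\wedge v_\ell:\ (\varphi_1,\dots,\varphi_\ell)\mapsto\det[\varphi_a(v_j)] .
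\]
Expanding the determinant gives
\begin{equation}\label{eq:omega}
|\omega(S)(\varphi_1,\dots,\varphi_\ell)|\le\ell!\,\norm{S}_F\prod_a\norm{\varphi_a}.
\end{equation}
We have $\omega(X_r)=\vartheta_r f_{r,1}\wedge\dots\wedge f_{r,\ell}$ with $|\vartheta_r|=1$. Write $a_r=f_{r,1}$ and $b_r=f_{r,2}$. Let $\calL$ be the span of these $2R$ vectors, and let $\calH$ be the set of covectors of norm at most $1$ that vanish on $\calL$.

Each column of $M_{rs}$ has a \emph{dual covector} of norm at most $1$, which equals $1/\kappa$ on that column and vanishes on the others. Let $\psi_{rs}$ be dual to $f_{s,3}$ in $M_{rs}$. It lies in $\calH$ and vanishes on $F_r$. Let $\varphi_{r,a}$ be dual to $f_{r,a}$ in $M_{rs}$, for an arbitrary $s\ne r$. It lies in $\calH$ when $a\ge3$.

\paragraph{Step 1: choosing the contractions.}
Fix the last $\ell-3$ arguments of $\omega(T)$ to be $p_4,\dots,p_\ell\in\calH$. By Laplace expansion, the resulting trilinear form is
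\[
\Gamma=\sum_rw_r\,a_r\wedge b_r\wedge c_r,
\]
where $c_r\in F_r$ is defined by $\varphi(c_r)=\vartheta_r(f_{r,3}\wedge\dots\wedge f_{r,\ell})(\varphi,p_4,\dots,p_\ell)$. Hadamard's inequality gives $\norm{c_r}\le1$.

The number $\psi_{rs}(c_s)$ is a polynomial of degree $\ell-3$ in $(p_4,\dots,p_\ell)$. At $p_a=\varphi_{s,a}$ the determinant is triangular and has modulus $\kappa^{2-\ell}$. By Lemma~\ref{lem:remez} we can therefore choose $p_4,\dots,p_\ell$ so that $|\psi_{rs}(c_s)|\gtrsim1$ for all $r\ne s$. Recall also that $\psi_{rs}(c_r)=0$. A second application of that lemma gives $p,q\in\calH$ with
\begin{equation}\label{eq:sep}
|p(c_r)|\gtrsim1,\qquad|p(c_r)q(c_s)-p(c_s)q(c_r)|\gtrsim1\qquad\text{for all }r\ne s,
\end{equation}
because for a given pair both bounds hold at $(p,q)=(\psi_{sr},\psi_{rs})$.

Let $\Gamma'$ be obtained from $\omega(T')$ by fixing the same $p_4,\dots,p_\ell$. If $T'_r\ne0$, its factors span an $\ell$-dimensional space $F'_r\subseteq V$. Choose a basis of $F'_r$ whose first three vectors are annihilated by $p_4,\dots,p_\ell$, and whose first two are also annihilated by $p$. Computing in these bases gives
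\[
\Gamma'=\sum_ra'_r\wedge b'_r\wedge c'_r,\qquad a'_r,b'_r,c'_r\in F'_r,\qquad p(a'_r)=p(b'_r)=0 .
\]
If $T'_r=0$, we take the three vectors to be zero.

\paragraph{Step 2: the first contraction.}
Use the basis of $V$ consisting of $a_1,b_1,\dots,a_R,b_R$ followed by an orthonormal basis of $\calL^\perp$. Vectors are columns and covectors are rows. Passing to these coordinates distorts norms by a factor $\lesssim1$. Let $\Omega(\varphi)$ and $\Omega'(\varphi)$ be the matrices of $\Gamma(\cdot,\cdot,\varphi)$ and $\Gamma'(\cdot,\cdot,\varphi)$. With $a\wedge b=ab^{T}-ba^{T}$,
\begin{equation}\label{eq:contr}
\Omega(\varphi)=\sum_rw_r\big(\varphi(c_r)\,a_r\wedge b_r+\varphi(a_r)\,b_r\wedge c_r+\varphi(b_r)\,c_r\wedge a_r\big),
\end{equation}
and likewise for $\Omega'$. By \eqref{eq:omega}, $\norm{\Omega(\varphi)-\Omega'(\varphi)}\lesssim\eps\norm{\varphi}$.

The matrix $\Omega(p)$ vanishes outside its leading $2R\times2R$ block, which is
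\[
D=\bigoplus_rw_r\,p(c_r)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\norm{D^{-1}}\lesssim1/\wmin .
\]
So the first $2R$ columns of $\Omega'(p)$ have the form $\binom{D+E}{G}$ with $\norm E,\norm G\lesssim\eps$. Since $\eps/\wmin$ is small, $(D+E)^{-1}=\Theta D^{-1}$, where $\Theta=(I+D^{-1}E)^{-1}$ has norm at most $2$.

It follows that $\Omega'(p)=\sum_rp(c'_r)\,a'_r\wedge b'_r$ has rank at least $2R$. Hence every $p(c'_r)$ is nonzero, and the $2R$ vectors $a'_r,b'_r$ form a basis of its column space, which is
\begin{equation}\label{eq:graph}
\calL'=\Big\{\binom{v}{G\Theta D^{-1}v}:v\in\C^{2R}\Big\}.
\end{equation}

\paragraph{Step 3: the second contraction.}
In our coordinates $q=(0,q_0)$. The covector $q'=(-q_0G\Theta D^{-1},\,q_0)$ vanishes on $\calL'$. From the form of $D$,
\[
|w_r|\big(|q'(a_r)|+|q'(b_r)|\big)\lesssim\eps,\qquad\norm{q'-q}\lesssim\eps/\wmin .
\]
Put $\lambda_r=q'(c_r)/p(c_r)$ and $\Lambda=\bigoplus_r\lambda_rI_2$. By \eqref{eq:sep}, $|\lambda_r|\lesssim1$ and $g:=\min_{r\ne s}|\lambda_r-\lambda_s|\gtrsim1$. By \eqref{eq:contr}, the leading block of $\Omega'(q')$ is $\Lambda D+E'$ with $\norm{E'}\lesssim\eps$. Define
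\begin{equation}\label{eq:Phi}
\Phi=(\Lambda D+E')(D+E)^{-1}=\Lambda+E''D^{-1},\qquad E''=(E'-\Lambda E)\Theta,\quad\norm{E''}\lesssim\eps .
\end{equation}

We can also compute $\Phi$ from the second decomposition. As $q'$ vanishes on $\calL'$, we have $\Omega'(q')=\sum_rq'(c'_r)\,a'_r\wedge b'_r$. Let $A'$ be the square matrix formed by the first $2R$ coordinates of $a'_1,b'_1,\dots,a'_R,b'_R$, which is invertible by \eqref{eq:graph}. Then
\begin{equation}\label{eq:Phi2}
\Phi=A'\Big(\bigoplus_r\lambda'_rI_2\Big)A'^{-1},\qquad\lambda'_r=q'(c'_r)/p(c'_r).
\end{equation}

\paragraph{Step 4: matching the factors.}
By \eqref{eq:Phi} we may assume $\norm{\Phi-\Lambda}\le g/6$. On the circle $|\xi-\lambda_r|=g/3$, every matrix on the segment from $\Lambda$ to $\Phi$ then has resolvent of norm at most $6/g$. So $\Phi$ has exactly two eigenvalues inside this circle, counted with multiplicity. By \eqref{eq:Phi2} we can reorder the $T'_r$ so that both equal $\lambda'_r$. The corresponding spectral projection $\Pi_r$ has as its range the span of the two columns of $A'$ that come from $a'_r$ and $b'_r$.

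Regard $a_r$ as a coordinate vector of $\C^{2R}$ and put $v=\Pi_ra_r$. Then
\[
v-a_r=\frac1{2\pi\mathrm{i}}\oint(\xi-\Phi)^{-1}(\Phi-\lambda_r)a_r\,\frac{d\xi}{\xi-\lambda_r},
\qquad\text{so}\qquad
\norm{v-a_r}\le\frac6g\norm{E''D^{-1}a_r}\lesssim\frac{\eps}{|w_r|}.
\]
Consequently $\norm{D^{-1}v}\lesssim(1+\eps/\wmin)/|w_r|\lesssim1/|w_r|$. The vector $\tilde a_r\in\calL'$ that corresponds to $v$ in \eqref{eq:graph} is a combination of $a'_r$ and $b'_r$. Thus $\tilde a_r\in F'_r$ and $\norm{\tilde a_r-a_r}\lesssim\eps/|w_r|$.

Return to the original coordinates. The component of $a_r$ in mode $j$ is $\ell^{-1/2}z_{rj}u_{rj}$, and that of $\tilde a_r$ is a multiple of the $j$th factor of $T'_r$. We can therefore write
\[
T'_r=w'_rX'_r,\qquad X'_r=v_{r1}\otimes\dots\otimes v_{r\ell},\qquad\norm{v_{rj}-u_{rj}}\lesssim\eps/|w_r| .
\]
In particular $\norm{X'_r-X_r}_F\lesssim\eps/|w_r|$.

\paragraph{Step 5: matching the weights.}
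The functional $S\mapsto\omega(S)(\varphi_{r,1},\dots,\varphi_{r,\ell})$ has norm at most $\ell!$. Its value on $X_r$ has modulus $\kappa^{-\ell}$. It vanishes on $X_i$ for $i\ne r$, since every $\varphi_{r,a}$ annihilates $a_i$. Hence $\norm{\sum_r\alpha_rX_r}_F\gtrsim\norm\alpha$ for all $\alpha$, and by Step 4 the same holds for the $X'_r$. Now
\[
\sum_r(w_r-w'_r)X'_r=T-T'+\sum_rw_r(X'_r-X_r)
\]
has norm $\lesssim\eps$. So $|w_r-w'_r|\lesssim\eps$, and $\norm{T_r-T'_r}_F\lesssim\eps$. This proves Theorem~\ref{thm:cert}.\qed

\subsection{A Robust Transversal Lemma}\label{sec:rado}

We now prove Lemma~\ref{lem:rado}. Fix a pair $r\ne s$ and let $n=2R+\ell-1\le N$. We can write
\[
M:=M_{rs}(z)=U_zW,\qquad U_z=U\operatorname{diag}(z),
\]
where $W$ is an $N\times n$ matrix with orthonormal columns that does not depend on $z$. Its column space $\calW$ consists of the $x\in\C^{\calI}$ such that, for each $i$, the numbers $x_{ij}$ are the values at $\zeta^j$ of a polynomial of degree less than $m_i$. For admissible $Z$, the subspace $\calW_Z$ of vectors in $\calW$ supported on $Z$ has dimension $\capa(Z)$.

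The \emph{core} of $Y\subseteq\calI$ is the admissible set obtained by deleting all $(i,j)$ with $\mu_i(Y)\ge m_i$. It is monotone in $Y$.

\begin{lemma}\label{lem:trunc}
Let $Z$ be the core of $Y$. If $x\in\calW$ and $|x_e|\le\theta$ for all $e\notin Y$, then there is an $\hat x\in\calW_Z$ with $\norm{x-\hat x}_\infty\le\ell^2\theta$.
\end{lemma}
\begin{proof}
Treat each $i$ separately. If $m_i=\ell$, set the entries outside $Y$ to zero. Otherwise $m_i\le3$. Subtract the Lagrange interpolant of $x$ at $\min(m_i,\mu_i(Y))$ of the points outside $Y$. What remains vanishes outside $Y$, and is identically zero if $\mu_i(Y)\ge m_i$. Distinct $\ell$th roots of unity are at least $4/\ell$ apart, so the interpolant has modulus at most $3(\ell/2)^2\theta$ on the unit circle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rado}]
Put $\beta=1/(N^{10}\tau)$ and $\eta=\beta^{h+1}$. We will use $N\ge2\ell\ge6$ and $\norm{U_zx}\le N\norm x_\infty$.

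\paragraph{Near-dependences that are polynomial in $z$.}
Let $\tilde M=\binom{M}{\eta I_n}$. Its singular values $\tilde\sigma_1\ge\dots\ge\tilde\sigma_n>0$ satisfy $\tilde\sigma_n^2=\smin(M)^2+\eta^2$. For each set of $n-1$ rows of $\tilde M$, form the vector in $\C^n$ of signed maximal minors of those rows. Let $P(z)$ be the matrix with all these vectors as columns. The variable $z_e$ enters $\tilde M$ through a matrix of rank one, so each entry of $P$ is an affine function of each $z_e$ separately.

The nonzero entries of $\tilde MP$ are, up to sign, maximal minors of $\tilde M$, and each minor occurs $n$ times. The Cauchy--Binet formula gives $\norm{\tilde MP}_F^2=n\prod_{i\le n}\tilde\sigma_i^2$ and $\norm P_F^2\ge\prod_{i<n}\tilde\sigma_i^2>0$. Put $Q=WP$, and denote its rows by $Q_e$. Then
\begin{equation}\label{eq:cramer}
\norm{U_zQ}_F\le\sqrt n\,\tilde\sigma_n\norm Q_F .
\end{equation}

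\paragraph{Derivatives are rarely large.}
For vectors $a$ and $b\ne0$ in any Hilbert space, projecting onto $b$ gives $\norm{a+z_eb}\ge|z_e+c|\,\norm b$ for a scalar $c$. Also $\Pr[|z_e+c|<N^{-4}]\le N^{-4}$. Write $\partial_e=\partial/\partial z_e$. Conditioning on the other variables, we see that each of the inequalities
\begin{equation}\label{eq:good}
\norm{\partial_eQ_{e'}}\le N^4\norm{Q_{e'}},\qquad\norm{\partial_e(MP)}_F\le N^4\norm{MP}_F\qquad(e,e'\in\calI)
\end{equation}
fails with probability at most $N^{-4}$. Over all pairs $r\ne s$ there are fewer than $R^2N(N+1)<N^4/2$ inequalities. So with probability at least $1/2$ they all hold. Fix such a $z$, and suppose that $\smin(M)\le\eta$ for some pair. We will construct a cascade of length $h+1$, which is a contradiction.

\paragraph{The scales.}
Multiply $P$ by a constant so that, at our point $z$, $\max_e\norm{Q_e}=\norm{Q_{e_0}}=1$. Then \eqref{eq:cramer} gives $\norm{U_zQ}_F\le2N\eta$. Let $Y_t=\{e:\norm{Q_e}\ge\beta^t\}$, and let $Z_t$ be its core. Fix $0\le t\le h$. For $e\in Y_t$ define two vectors of $\calW$:
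\[
x^e=\frac{Q\,Q_e^*}{\norm{Q_e}^2},\qquad y^e=\frac{(\partial_eQ)\,Q_e^*}{\norm{Q_e}^2}.
\]

We have $x^e_e=1$, $|x^e_{e'}|\le\norm{Q_{e'}}/\norm{Q_e}$ and $\norm{U_zx^e}\le2N\eta/\norm{Q_e}$. Apply Lemma~\ref{lem:trunc} with $Y=Y_{t+1}$ and $\theta=\beta^{t+1}/\norm{Q_e}\le\beta$. Since $\eta\le\beta^{t+1}$, it gives $\hat x^e\in\calW_{Z_{t+1}}$ with
\begin{equation}\label{eq:xhat}
|\hat x^e_e|\ge\tfrac12,\qquad\norm{U_z\hat x^e}\le(2N+N\ell^2)\theta\le N^3\beta^{t+1}/\norm{Q_e}<\frac1{2\tau}.
\end{equation}
The case $t=0$ shows that $Z_1\ne\emptyset$. As different modes are orthogonal, \eqref{eq:xhat} still holds when $\hat x^e$ is restricted to the mode of $e$. This proves property (ii) of a cascade.

For property (i), differentiate $MP=U_zQ$ to get $\partial_e(MP)=u_eQ_e+U_z\partial_eQ$. By \eqref{eq:good},
\[
\norm{u_e+U_zy^e}\le2N^5\beta,\qquad|y^e_{e'}|\le N^4\beta^{-t}\norm{Q_{e'}}.
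\]
Lemma~\ref{lem:trunc} with $\theta=N^4\beta$ gives $\hat y^e\in\calW_{Z_{t+1}}$ with
\[
\norm{u_e+U_z\hat y^e}\le N^7\beta,\qquad\norm{\hat y^e}\le N^5\beta^{-t}.
\]
By \eqref{eq:xhat}, $U_z$ maps the unit vector along $\hat x^{e_0}$ to a vector of norm at most $2N^3\beta^{t+1}$. Removing from $\hat y^e$ its component along $\hat x^{e_0}$ therefore changes $U_z\hat y^e$ by at most $2N^8\beta$. So every $u_e$ with $e\in Z_t$ lies within $3N^8\beta$ of the image under $U_z$ of the orthogonal complement of $\hat x^{e_0}$ in $\calW_{Z_{t+1}}$. This image has dimension less than $\capa(Z_{t+1})$. Thus $U_{Z_t}$ is within $3N^{8.5}\beta<1/\tau$ of a matrix of rank less than $\capa(Z_{t+1})$, which is property (i).

Hence $Z_1\subseteq\dots\subseteq Z_{h+1}$ is a cascade, as required.
\end{proof}

\subsection{Wrapping up the proof}\label{sec:depth}

It remains to bound the length of a cascade, which is a matter of counting.

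\begin{proof}[Proof of Lemma~\ref{lem:depth}]
Take a cascade of length $h$, and put $S_t=S(Z_t)$ and $c_t=\capa(Z_t)$. Let $m(S)=\sum_{i\in S}m_i\le2|S|+\ell-1$. We have $d(S)\ge m(S)$ for all $S$, by $\mathrm{LP}_\tau$ if $|S|\ge2$ and because $d(S)=\ell$ if $|S|=1$. The set $Z_t$ arises from $S_t\times[\ell]$ by deleting $m(S_t)-c_t$ columns. So property (i) gives
\begin{equation}\label{eq:growth}
c_{t+1}\ \ge\ 1+\rank_\tau U_{Z_t}\ \ge\ c_t+1+d(S_t)-m(S_t).
\end{equation}

(a) The $c_t$ increase strictly and lie between $1$ and $2R+\ell-1$.

(b) With surplus $\delta$, \eqref{eq:growth} and $c_t\le\ell|S_t|$ give
\[
c_{t+1}-c_t\ \ge\ \max\{1,\ \delta|S_t|-\ell+2\}\ \ge\ \frac{1+\delta|S_t|}{\ell}\ \ge\ \frac{1+\delta c_t}{\ell^2}.
\]
In the middle we averaged the two bounds with weights $1-1/\ell$ and $1/\ell$. Thus $1+\delta c_t$ grows by a factor of at least $1+\delta/\ell^2$ at each step. Since $c_h\le\ell R$, for every $t\le h$ we get
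\begin{equation}\label{eq:hbound}
h\ \le\ t+\frac{2\ell^2}{\delta}\ln\frac{1+\delta\ell R}{1+\delta c_t}.
\end{equation}
Now take $t=1$.

(c) We may assume $h\ge\ell+5$. As $c_{\ell+4}>\ell+3=m_r+m_s$, the set $S_{\ell+4}$ contains an $i$ with $m_i=2$. By admissibility $Z_{\ell+4}$ meets at least $\ell-1$ modes, and so meets one with $\krk\ge k$. Property (ii) gives $c_{\ell+5}\ge|S_{\ell+5}|>k$. Take $t=\ell+5$ in \eqref{eq:hbound}, where the ratio is now at most $\ell R/k$.

(d) Suppose $h\ge6$, and let $J_t$ be the set of modes that $Z_t$ meets. Since all $k_j\ge2$, property (ii) gives $|S_2|\ge3$. So $S_2$ contains an $i$ with $m_i=2$, and $|J_2|\ge\ell-1$. The chain $J_2\subseteq\dots\subseteq J_6$ takes at most two values, so $J_t=J_{t+1}=J_{t+2}=:J$ for some $t$. By property (ii), $Z_{t+1}$ has more than $k_j$ columns in each mode $j\in J$. Using \eqref{eq:kruskal} and $k_j\le R$,
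\[
\rank_\tau U_{Z_{t+1}}\ge\sum_{j\in J}k_j\ge2R+\ell-1-(\ell-|J|)R=\sum_{i=1}^R\big(m_i-\ell+|J|\big)\ge\capa(Z_{t+2}).
\]
This contradicts property (i).
\end{proof}

\section{Unstable Decompositions}

We now prove Theorem~\ref{thm:lower}. A dependence among the matrices $a_i\otimes b_i$ destroys the uniqueness of $\sum_ia_i\otimes b_i\otimes c_i$, as noted in \cite[Appendix B]{BCV14}. We will arrange an extremely accurate near-dependence while keeping all the robust ranks large.

\subsection{The Construction}

Take a rooted tree with root $o$ and all leaves at depth $\Delta$. An internal node $v$ has $\nu_v=2$ children if its depth is $-1$ modulo $L$, and $\nu_v=1$ child otherwise. We write $u\prec v$ when $u$ is a child of $v$. Give each node a copy $E_v$ of $\R^k$, with different copies orthogonal, and let $I_v$ be the orthogonal projection onto $E_v$.

For $\nu=1,2$ fix a real orthogonal matrix $O_\nu$ of size $(1+\nu)k$ with all minors nonzero. It exists because each minor is a nonzero analytic function on the connected group $SO((1+\nu)k)$. For an internal node $v$, regard the columns of $O_{\nu_v}$ as vectors $p_i+q_i$ with $p_i\in E_v$ and $q_i\in\bigoplus_{u\prec v}E_u$. For a small $t>0$, the \emph{gadget} at $v$ consists of the $(1+\nu_v)k$ pairs
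\[
a_i=p_i+t^2q_i,\qquad b_i=-t\,p_i+q_i .
\]
Since the rows of $O_{\nu_v}$ are orthonormal, the sum of $a_ib_i^T$ over this gadget is $-tI_v+t^2\sum_{u\prec v}I_u$. We add $k$ \emph{seed} pairs, in which $a_i=b_i$ runs over the standard basis of $E_o$. Give the seeds weight $t$, and the gadget at $v$ weight $t^{\operatorname{depth}(v)}$. The weighted sum telescopes:
\begin{equation}\label{eq:tele}
\sum_i\operatorname{weight}(i)\,a_ib_i^T=t^{\Delta+1}\sum_{v\text{ a leaf}}I_v .
\end{equation}

Let $\hat a_i,\hat b_i$ be the normalized vectors, let $e_i$ be orthonormal, and put $T=\sum_i\hat a_i\otimes\hat b_i\otimes e_i$. The number of terms is at most $4k\Delta2^{\Delta/L}\le4kL(4^{\Delta/L}-1)\le R$, because $x2^x\le4^x-1$ for $x\ge0$.

\subsection{The Robust Ranks}

Let $S$ be a set of terms, containing $s_*$ seeds and $s_v$ terms of the gadget at $v$. For internal $v$ put
\[
x_v=\min(s_v,k),\qquad y_v=(s_v-\nu_vk)_+\le x_v,\qquad g_v=\Big(\nu_vy_v-\sum_{u\prec v}x_u\Big)_+,
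\]
with $x_u=0$ for leaves. Also put $x_*=\min(k,s_*+s_o)-x_o\ge0$. Sums over $v$ will run over internal nodes. Let $A_S$ and $B_S$ have columns $\hat a_i$ and $\hat b_i$, for $i\in S$.

\begin{lemma}\label{lem:ranks}
There is a $c=c(k)\in(0,1]$ such that, for $\tau\ge\tau_0(k)$, $t=2/(c\sqrt\tau)$ and all $S$,
\[
\rank_\tau A_S\ge x_*+\sum_v(x_v+g_v),\qquad\rank_\tau B_S\ge|S|-\sum_vy_v .
\]
\end{lemma}
\begin{proof}
The vectors $a_i,b_i$ have norm at most $1$, so normalizing can only increase singular values. We therefore use the unnormalized matrices, which have the form $A_0+t^2A_1$ and $B_0+tB_1$ with $\norm{A_1},\norm{B_1}\le1$.

The matrix $B_0$ is block diagonal, with one block for the seeds and one for each gadget. As the minors of $O_\nu$ are nonzero, these blocks have ranks $s_*$ and $\min(s_v,\nu_vk)=s_v-y_v$. The matrix $A_0$ is block diagonal once the seeds are grouped with the gadget at $o$. For the same reason it has rank $x_*+\sum_vx_v$.

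Let $A_2$ be the compression of $A_1$ to a map from $\ker A_0$ to the orthogonal complement of the column space of $A_0$. It is also block diagonal, with a block for each $v$ whose rows lie in $\bigoplus_{u\prec v}E_u$. The dependences among the chosen $p_i$ of the gadget at $v$ form a space of dimension $(s_v-k)_+\ge\nu_vy_v$, where we used $y_v\le k$. On this space $A_1$ is injective, because $O_{\nu_v}$ is invertible. The compression then projects out $\sum_{u\prec v}x_u$ dimensions. So the block of $A_2$ at $v$ has rank at least $g_v$.

For fixed $k$, the blocks of $A_0$, $A_2$ and $B_0$ come from a finite list that is independent of $t$, $S$ and the tree. Let $c\le1$ be a positive lower bound on all their nonzero singular values. Lemma~\ref{lem:firstorder}, with parameter $t^2$, gives the first claim at the threshold $c^2t^2/4=1/\tau$. Weyl's inequality gives the second, since $c-t\ge1/\tau$ for large $\tau$.
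\end{proof}

If $|S|=k$ then every $y_v$ is zero, so the second and third modes have $\krk\ge k$. In general the lemma gives
\[
d(S)\ge2|S|+\sigma,\qquad\text{where}\quad\sigma=x_*+\sum_v\sigma_v,\quad\sigma_v=x_v-y_v+g_v\ge0 .
\]

\begin{lemma}\label{lem:surplus}
We have $\sigma\ge|S|/(10L)$, and $\sigma\ge2$ if $|S|\ge2$.
\end{lemma}
\begin{proof}
The definition of $g_v$ gives
\[
\sigma_v\ge x_v-\sum_{u\prec v}x_u,\qquad\nu_v\sigma_v\ge\nu_vx_v-\sum_{u\prec v}x_u .
\]
Summing the first inequality over the subtree of $v$ gives $x_*+x_v\le\sigma$. In particular $s_*\le\min(k,s_*+s_o)\le\sigma$. Summing the second over the whole tree gives $\sum_{\nu_v=2}x_v\le2\sigma$.

The internal nodes split into downward paths with at most $L$ nodes, in which only the last node can have two children. The last node either has two children or is the parent of a leaf. By the first inequality, $x_v$ is at most the sum of $\sigma_u$ over its path, plus the value of $x$ at the last node if that node has two children. Hence $\sum_vx_v\le L(\sigma+2\sigma)$. As $s_v\le3x_v$, we obtain $|S|\le\sigma+9L\sigma\le10L\sigma$.

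Finally, suppose $\sigma\le1$. Since $k\ge2$, the bounds $x_*+x_v\le\sigma$ force $s_v\le1$ for all $v$, and $s_*+s_o\le1$. Then $\sigma_v=s_v$ and $x_*=s_*$, so $|S|=\sigma\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:surplus}, the decomposition satisfies $\mathrm{LP}_\tau$ with surplus $1/(10L)$. Bring the number of terms up to $R$ by adding unit terms whose factors are orthogonal to all others. Each new term adds $3$ to $d(S)$ when it belongs to $S$, so these properties persist, as do the bounds on $\krk$.

Write the left side of \eqref{eq:tele} as $\sum_i\alpha_i\hat a_i\hat b_i^T$, with $\alpha_i\ge0$ and $\alpha_i=0$ for the added terms. Let $\alpha_{i_0}$ be the largest coefficient. Single columns $p_i$ and $q_i$ occur in the finite list of blocks above, so the gadget at $o$ shows that $\alpha_{i_0}\ge c^2$. Put
\[
T'=\sum_i\hat a_i\otimes\hat b_i\otimes\Big(e_i-\frac{\alpha_i}{\alpha_{i_0}}e_{i_0}\Big).
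\]
The term $i_0$ vanishes, and the others have norm at most $\sqrt2$. The tree has at most $2^\Delta$ leaves, so \eqref{eq:tele} gives
\[
\norm{T-T'}_F\le c^{-2}\sqrt k\,t\,(2t)^\Delta\le\tau^{-\Delta/3}
\]
when $\tau_0(k)$ is large. If the decomposition were $K$-stable with $K<\tau^{\Delta/3}$, some term of norm $1$ would be at distance less than $1$ from the zero term of $T'$.
\end{proof}

\section{Identifiability of Multi-view Mixture Models}

In a discrete multi-view model, a hidden class $r\in[R]$ is drawn with probability $\pi_r$. We then observe $\ell$ independent elements of $[n]$, the $j$th with distribution $\mu_{rj}$. The joint distribution of the observations is the tensor $T=\sum_r\pi_r\,\mu_{r1}\otimes\dots\otimes\mu_{r\ell}$.

\begin{corollary}
Suppose that all $\pi_r\ge\gamma$, and that the normalized vectors $\mu_{rj}/\norm{\mu_{rj}}$ satisfy $\mathrm{LP}_\tau$. Let $K$ be the stability constant of Theorem~\ref{thm:main}, and let $0<\eta\le1$. Then $O(n^\ell K^2/(\gamma\eta)^2)$ samples suffice to estimate every $\pi_r$ and every $\mu_{rj}$ to within $\eta$ in $\ell_1$ norm, up to relabeling, with probability $0.99$.
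\end{corollary}
\begin{proof}
The empirical distribution $\hat T$ of $m$ samples satisfies $\mathbb{E}\norm{\hat T-T}_F^2\le1/m$. Output a model with $R$ classes whose tensor $T'$ is closest to $\hat T$; it exists by compactness. With probability $0.99$ we have $\norm{T-T'}_F\le20/\sqrt m$. Choose $m$ so that this is at most $\gamma\eta/(2n^{\ell/2}K)$. Since $\wmin\ge\gamma n^{-\ell/2}$, stability applies, and matched terms differ by at most $\gamma\eta/2$ in $\ell_1$ norm. Taking marginals, $|\pi_r-\pi'_r|$ and $\norm{\pi_r\mu_{rj}-\pi'_r\mu'_{rj}}_1$ are at most $\gamma\eta/2$. Hence $\pi_r\norm{\mu_{rj}-\mu'_{rj}}_1\le\gamma\eta$.
\end{proof}

For fixed $\ell$ and fixed surplus, this number of samples is quasi-polynomial with no assumption on the Kruskal ranks. It is polynomial once two of the views have robust Kruskal rank $\Omega(R)$.

\section{Discussion and Open Problems}

We have determined the worst-case exponent of $\tau$ only up to constant factors, and in case (c) only for fixed $\delta$. When both $k$ and $1/\delta$ grow, Theorems~\ref{thm:main} and~\ref{thm:lower} can be far apart. Our results concern identifiability and certification. The contractions in Section~\ref{sec:stab} are chosen using the decomposition, so the proof is not an algorithm for finding it.

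A more demanding robust form of \eqref{eq:LP} might be polynomially stable in the whole range. The following one reduces to the hypothesis of \cite{BCV14} when the matroids are uniform.

\begin{question}
Suppose that there are matroids on $[R]$, one for each mode, whose rank functions satisfy \eqref{eq:LP}, and that $\smin(U^{(j)}_S)\ge1/\tau$ for every independent set $S$ of the $j$th matroid. For fixed $\ell$, is the decomposition $\mathrm{poly}(R,\tau)$-stable?
\end{question}

\begin{thebibliography}{BCV14}

\bibitem[BCV14]{BCV14} A.~Bhaskara, M.~Charikar and A.~Vijayaraghavan. Uniqueness of tensor decompositions with applications to polynomial identifiability. \emph{COLT}, 2014. arXiv:1304.8087.

\bibitem[BG73]{BG73} Yu.~A.~Brudnyi and M.~I.~Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math.\ USSR Izvestiya} 7, 1973.

\bibitem[BL26]{BL26} A.~Taveira Blomenhofer and B.~Lovitz. Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions. arXiv:2608.21562.

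\bibitem[BV18]{BV18} P.~Breiding and N.~Vannieuwenhoven. The condition number of join decompositions. \emph{SIAM J.\ Matrix Anal.\ Appl.} 39, 2018. arXiv:1611.08117.

\bibitem[ED21]{ED21} E.~Evert and L.~De Lathauwer. Guarantees for existence of a best canonical polyadic approximation of a noisy low-rank tensor. arXiv:2112.08283.

\bibitem[Kru77]{Kru77} J.~B.~Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 1977.

\bibitem[LP23]{LP23} B.~Lovitz and F.~Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math.\ Sigma} 11, 2023. arXiv:2103.15633.

\bibitem[Rad42]{Rad42} R.~Rado. A theorem on independence relations. \emph{Quart.\ J.\ Math.} 13, 1942.

\bibitem[SB00]{SB00} N.~D.~Sidiropoulos and R.~Bro. On the uniqueness of multilinear decomposition of $N$-way arrays. \emph{J.\ Chemometrics} 14, 2000.

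\bibitem[Siv26]{Siv26} S.~Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization. arXiv:2609.13693.

\end{thebibliography}

\appendix
\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:remez}
Let $g_1,\dots,g_m$ be complex-valued polynomials of degree at most $d$ on a convex set. Suppose that each has modulus at least $\theta$ somewhere on the set. Then at some point of the set all of them have modulus at least $\theta(8m^2)^{-d}$.
\end{lemma}
\begin{proof}
We may assume $m\ge2$ and $d\ge1$. We use the Remez inequality of Brudnyi and Ganzburg \cite{BG73}: if $B\subset\R^n$ is a convex body, $B'\subseteq B$ is measurable with relative volume $\lambda>0$, and $g$ is a real polynomial of degree at most $d$, then $\sup_B|g|\le(4n/\lambda)^d\sup_{B'}|g|$. It extends to complex values by considering the real parts of the multiples $e^{\mathrm{i}\phi}g$.

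Parametrize the convex combinations of the $m$ given points by a simplex of dimension $m-1$. By the inequality, the part of the simplex where $|g_i|<\theta(8m^2)^{-d}$ has relative volume at most $1/(2m)$. These $m$ parts cannot cover the simplex.
\end{proof}

\begin{lemma}\label{lem:firstorder}
Let $\norm{A_1}\le1$, and let $A_2$ be the compression of $A_1$ to a map from $\ker A_0$ to the orthogonal complement of the column space of $A_0$. Suppose that all nonzero singular values of $A_0$ and $A_2$ are at least $c\in(0,1]$. Then for $0<s\le c^2/4$, the matrix $A_0+sA_1$ has at least $\rank A_0+\rank A_2$ singular values that are at least $sc^2/4$.
\end{lemma}
\begin{proof}
Compress $A_0+sA_1$ to the orthogonal sum of the row spaces of $A_0$ and $A_2$, and to the orthogonal sum of their column spaces. The result is a square matrix of size $\rank A_0+\rank A_2$, of the form
\[
\begin{pmatrix}X+sY_{11}&Y_{12}\\ sY_{21}&Y_{22}\end{pmatrix}\begin{pmatrix}I&0\\0&sI\end{pmatrix},
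\]
where $(Y_{ab})$ is the compression of $A_1$ and $\smin(X),\smin(Y_{22})\ge c$. At $s=0$ the first factor is block triangular, and its inverse has norm at most $c^{-1}+c^{-2}\le2c^{-2}$. So for $s\le c^2/4$ that factor has $\smin\ge c^2/4$. Compression does not increase singular values, and the lemma follows.
\end{proof}

\end{document}
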